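\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title{Quasi-isometries of Groups with Two-Ended Splittings\\ and Arbitrary Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cashen and Martin reduced the quasi-isometry classification of one-ended, finitely presented groups to a relative problem for the factors of the JSJ decomposition. They assumed that cylinder stabilizers are two-ended and that each non-elementary factor is hanging or relatively rigid.

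We remove the first assumption and relax the second. Cylinders come in five shapes, and we give complete invariants for each. For non-unimodular cylinders these include new arithmetic invariants. In particular, the reduction now covers all one-ended graphs of free groups with cyclic edge groups. We do not decide whether the rigidity assumption is automatic for hyperbolic factors.
\end{abstract}

\section{Introduction}

One approach to Gromov's problem of classifying groups up to quasi-isometry is to cut a group along small subgroups and ask what a quasi-isometry remembers of the pieces and their gluing. For finite edge groups, Papasoglu and Whyte \cite{PW} showed that only the number of ends and the one-ended pieces matter. For two-ended edge groups, Papasoglu \cite{Pap} showed that quasi-isometries respect the JSJ decomposition. They therefore permute its \emph{cylinders}, the maximal subtrees of the Bass-Serre tree in which all edge groups are commensurable \cite{GL}.

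Cashen and Martin \cite[Theorem~8.5]{CM} turned this into a classification. They decorate the tree of cylinders by relative quasi-isometry types, orientations and stretch factors, and refine the decoration until it stabilizes. The result is a complete invariant under two hypotheses: cylinder stabilizers are two-ended, and every non-elementary vertex group is hanging or quasi-isometrically rigid relative to its edge groups.

The first hypothesis fails as soon as an edge group has infinite index in its commensurator. It has since been lifted for particular families. Margolis \cite{Mar} treats a large class of right-angled Artin groups, and he also allows certain non-rigid vertex groups. Edletzberger \cite{Edl} treats two-dimensional right-angled Coxeter groups without rigid vertices. Shepherd and Woodhouse \cite{SW} prove that quasi-isometry implies commensurability for graphs of virtually free groups with virtually abelian cylinder stabilizers and no hanging vertices. In these three works every cylinder is unimodular. Graphs of two-ended groups, which consist of a single cylinder, were classified by Farb and Mosher \cite{FM} and Whyte \cite{Why01}. Cashen \cite{Cas10} treated tubular groups, whose vertex groups are not rigid.

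Our main result, Theorem~\ref{thm:main}, is a classification with no hypothesis on the cylinders. Their stabilizers need not be unimodular or even finitely generated, and the edge groups of the tree of cylinders need not be two-ended. The two groups are quasi-isometric if and only if a finite refinement process fails to tell them apart. Each step of the process asks a relative question about vertex groups and compares explicit data attached to the cylinders.

To describe these data, label each non-elementary vertex of a cylinder by its current decoration. If the vertex is rigid, include in its label the length there of a fixed element of an edge group. The set of labels, up to a common rescaling of the lengths, is an invariant. What else is needed depends on the shape of the cylinder.
\begin{itemize}
\item For a \emph{finite} cylinder one counts the vertices with each label. This is the case of \cite{CM}.
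\item A \emph{star} is bounded and has one vertex of infinite valence. It adds a matching condition to the relative problem at that vertex.
\item For a \emph{linear} cylinder one needs the densities of the labels up to a common factor, as in \cite{SW,Edl}.
\item An \emph{ascending} cylinder is modelled on $BS(1,n)$. One needs $n$ up to rational powers, and the densities of the rigid labels up to a common \emph{unit of $\Z[1/n]$}.
\item For a \emph{bushy} cylinder one needs only to know whether it is unimodular.
\end{itemize}

Most of the work goes into the last case. Exact lengths define a height function with values in a free abelian group of arbitrary rank, and we must construct quasi-isometries that biject labelled vertices without changing their heights at all. Lemma~\ref{lem:tree} does this. Its model is Whyte's construction of quasi-isometries that coarsely preserve a real-valued height \cite{Why01}. Our treatment of vertices of infinite valence adapts the use of nets in \cite{PW,Mar}. The count in the ascending case is related to measure arguments of Cooper \cite[Appendix]{FM} and Dymarz \cite{Dym}. The refinement scheme and the gluing of finitely many building blocks come from \cite{CM}, and the flexibility of hanging vertices comes from Behrstock and Neumann \cite{BN}.

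We keep a form of the second hypothesis, but require rigidity only along edge spaces (Definition~\ref{def:rigid}). This can sometimes be checked without a rigid model; see Remark~\ref{rem:rigid}. One would like it to hold automatically for hyperbolic vertex groups, as it would if \cite[Question~1]{CM} had a positive answer for non-empty peripheral structures. We have neither proved nor disproved this.

\subsection{Applications}

For graphs of free groups with cyclic edge groups no hypothesis remains; see Corollary~\ref{cor:free}. The new invariants already appear in the following family.

\begin{example}\label{ex:main}
For $1\le p\le q$ and $k\ge1$ let
\[G(p,q,k)=\langle z,t,a_1,b_1,\dots,a_k,b_k\mid tz^pt^{-1}=z^q,\ z=a_i^2b_i^2a_i^{-1}b_i^{-1}\ (1\le i\le k)\rangle.\]
Then $G(p,q,k)$ and $G(p',q',k')$ are quasi-isometric if and only if $q/p=q'/p'$ and one of the following holds:
\begin{itemize}
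\item $p,p'\ge2$;
\item $p=q=p'=q'=1$;
\item $p=p'=1<q$, and $k/k'$ is a unit of $\Z[1/q]$.
\end{itemize}
Thus $G(2,3,1)$ and $G(2,5,1)$ are not quasi-isometric, although $BS(2,3)$ and $BS(2,5)$ are. The quasi-isometry type of $G(2,3,k)$ is independent of $k$, while that of $G(1,2,k)$ records exactly the odd part of $k$. See Section~\ref{sec:examples}.
\end{example}

\section{Preliminaries}

Throughout, $G$ is a finitely presented, one-ended group that is not commensurable to a surface group. We let $T$ be the Bass-Serre tree of a JSJ decomposition of $G$ over two-ended subgroups \cite[Section~2.3]{CM}. A vertex of $T$ whose stabilizer is not two-ended is called a \emph{port}. We assume that $T$ has an edge and a port. Without an edge there is nothing to reduce, and without a port $G$ is classified by \cite{FM,Why01}. The same conventions apply to $G'$ and $T'$.

\subsection{Coarse geometry of the JSJ tree}

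Two maps are \emph{close} if they are at bounded distance. A bound is \emph{uniform} if it does not depend on the vertex, edge or cylinder under discussion.

Choose orbit representatives in $T$. For a vertex or edge $t$ with representative $\tilde t$, let $X_t=\{g\in G\mid g\tilde t=t\}$. This is a coset of the finitely generated group $G_{\tilde t}$, and we give it the word metric of that group. The inclusions $X_t\to G$ are uniform coarse embeddings, so `bounded distance' is unambiguous. If $e$ is an edge at $v$, then $X_e$ lies in a uniform neighborhood of $X_v$, and we regard it as a subset by closest point projection. Most of our uniform bounds come from the following fact.
\begin{equation}\label{eq:finite}
\text{For each $r$, the pairs $(t_1,t_2)$ with $\operatorname{dist}(X_{t_1},X_{t_2})\le r$ form finitely many orbits.}
\end{equation}

For edges $e_1,e_2$, let $d(e_1,e_2)$ be the Hausdorff distance between $X_{e_1}$ and $X_{e_2}$. It is finite exactly when the edges lie in the same cylinder. Balls for $d$ are finite, and bounded $d$--distance implies bounded distance in $T$. A two-ended vertex lies in just one cylinder, so every cylinder contains a port. Ports and cylinders, joined by incidence, form a tree.

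\begin{definition}
Let $v$ and $v'$ be ports. A quasi-isometry $f\colon X_v\to X_{v'}$ is \emph{relative} if there is a $D$ with the following property. For each edge $e$ at $v$, the set $f(X_e)$ is within Hausdorff distance $D$ of $X_{e'}$ for some edge $e'$ at $v'$, and every edge at $v'$ arises in this way.

Let $S$ be the universal cover of a hyperbolic pair of pants with geodesic boundary. A port $v$ is \emph{hanging} if some quasi-isometry $X_v\to S$ matches edge spaces with boundary lines in the same sense. Otherwise it is \emph{rigid}.
\end{definition}

\begin{theorem}[{Papasoglu \cite[Theorem~7.1]{Pap}, in the form given in \cite[Section~2.4]{SW}}]\label{thm:pap}
Let $f\colon G\to G'$ be a quasi-isometry. There is a $D$ such that for every vertex, respectively edge, $t$ of $T$ there is a vertex, respectively edge, $t'$ of $T'$ with $f(X_t)$ within Hausdorff distance $D$ of $X_{t'}$.
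\end{theorem}

\begin{corollary}\label{cor:pap}
The map $f$ induces incidence-preserving bijections $f_*$ on ports and on cylinders. It restricts to uniform relative quasi-isometries $X_v\to X_{f_*v}$.
\end{corollary}
\begin{proof}
If $X_v$ lies in a finite neighborhood of another vertex space, then a finite index subgroup of $G_v$ fixes an edge, so $v$ is not a port. Thus $f_*$ is well defined on ports. It is well defined on cylinders because these are the classes of edges at finite $d$--distance. A coarse inverse of $f$ gives the inverse maps.

Suppose $X_{e'}$ lies in the $r$--neighborhood of $X_{v'}$. Then a finite index subgroup of $G'_{e'}$ fixes the path from $e'$ to $v'$. The last edge of this path is in the cylinder of $e'$, and by \eqref{eq:finite} its $d$--distance from $e'$ is bounded in terms of $r$. So edge spaces at $v$ go uniformly close to edge spaces at $f_*v$, and conversely.
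\end{proof}

\subsection{Lengths and rigidity along edges}

A \emph{system of lengths} on $T$ assigns a number $|z|_v>0$ to each vertex $v$ and each infinite order $z\in G$ that has a non-trivial power fixing an edge at $v$. We require
\[|z^k|_v=|k|\,|z|_v\quad(k\neq0),\qquad |gzg^{-1}|_{gv}=|z|_v.\]
At two-ended and hanging vertices such numbers always exist, since there the edge groups have two-ended commensurators.

Fix a system of lengths. If $e$ is an edge at $v$, then $G_e$ acts isometrically on $\R$ with translation lengths $|\cdot|_v$. Choose an equivariant map $X_e\to\R$ for one pair $(v,e)$ in each orbit. The $G$--translates of these maps, followed by arbitrary isometries of $\R$, are the \emph{charts at $v$}. They are uniform quasi-isometries.

If $e'$ is an edge at $v'$, a map $\phi\colon X_e\to X_{e'}$ has \emph{ratio $\rho$ and error $A$} if $|p'\circ\phi-\rho p|\le A$ for some charts $p$ at $v$ and $p'$ at $v'$. A map into a bounded neighborhood of $X_{e'}$ is first projected to $X_{e'}$.

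\begin{lemma}\label{lem:transport}
Let $e_1$ at $v_1$ and $e_2$ at $v_2$ be edges of one cylinder, and let $z\in G_{e_1}\cap G_{e_2}$ have infinite order. Closest point projection $X_{e_1}\to X_{e_2}$ has ratio $|z|_{v_2}/|z|_{v_1}$, with error bounded in terms of $d(e_1,e_2)$.
\end{lemma}
\begin{proof}
The group $\langle z\rangle$ acts coboundedly on both spaces and commutes with the projection up to bounded error. This gives the ratio, and \eqref{eq:finite} gives the bound.
\end{proof}

These projections consistently identify the two ends of all edge spaces of a cylinder. An \emph{orientation} of the cylinder is a choice of one end. A \emph{flag} is a pair $(v,C)$, where $C$ is an oriented cylinder and $v$ is a port of $C$. There are finitely many orbits of flags. Quasi-isometries of the groups act on flags, and a relative quasi-isometry $X_v\to X_{v'}$ takes flags at $v$ to flags at $v'$.

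\begin{definition}\label{def:rigid}
The groups $G$ and $G'$ are \emph{rigid along edges} if $T$ and $T'$ have systems of lengths with the following property. For rigid ports $v\in T$ and $v'\in T'$, a relative quasi-isometry $f\colon X_v\to X_{v'}$, and $D\ge0$, there is an $A$ such that $f|_{X_e}$ has ratio $1$ and error $A$ whenever $e$ is at $v$, $e'$ is at $v'$, and $f(X_e)$ is within Hausdorff distance $D$ of $X_{e'}$.
\end{definition}

We assume this from now on, and fix such systems of lengths.

\begin{remark}\label{rem:rigid}
It suffices to have coarsely Lipschitz pseudo-metrics on the rigid vertex spaces for which relative quasi-isometries are coarse isometries and the edge spaces are uniformly coarsely similar to $\R$. Then $|z|_v$ is the speed of $\langle z\rangle$ in the pseudo-metric. The choice can be made separately for each relative quasi-isometry type. Here are two sources.

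(1) Pull back the metric of a rigid model, with one model fixed for each type. This is the setting of \cite[Sections~5.5 and~8.2]{CM}. For a hyperbolic vertex group that is relatively rigid in the sense of \cite{CM}, the required properties are Lemma~5.2, Proposition~5.7 and Corollary~5.9 there.

(2) Suppose $G_v$ is one-ended and hyperbolic, and each incident edge group contains an element acting hyperbolically on the JSJ tree of cylinders of $G_v$ itself. Pull back the metric of that tree by an orbit map. Quasi-isometries induce isomorphisms of these trees that coarsely commute with orbit maps \cite[Theorem~2.8]{SW}, so the required properties hold. No rigid model of $G_v$ is needed.
\end{remark}

\section{A new decoration: Cylinder invariants}

\subsection{The five shapes}

Let $C$ be an oriented cylinder, and let $H$ be the subgroup of $G$ preserving $C$ and its orientation. An element of $G$ taking an edge of $C$ into $C$ preserves $C$, so $H$ acts cocompactly. Valence will always mean valence in $C$. Two-ended and hanging vertices have finite valence. So does any vertex $w$ for which a finite index subgroup of $H_w$ fixes an edge, since then $H_w$ is two-ended.

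A \emph{scale} on $C$ is a function $s(w)=\lambda|z|_w$ on its vertices, where $\lambda>0$ and $z$ is an infinite order element of an edge group of $C$. Any two scales are proportional. There is a homomorphism $\Delta\colon H\to\Q_{>0}$ with $s(gw)=\Delta(g)s(w)$. It is trivial on vertex stabilizers, so its image $M$ is finitely generated. The cylinder is \emph{unimodular} if $M$ is trivial, or equivalently if $s$ is bounded.

If $C$ is bounded, then $H$ fixes a vertex and all other vertices have finite valence. So either $C$ is \emph{finite}, or it has exactly one vertex of infinite valence. In the second case $C$ is a \emph{star}, and that vertex, which is rigid, is its \emph{center}.

If $C$ is unbounded, it has a minimal $H$--invariant subtree $C_0$. The components of $C\setminus C_0$ are finite and of bounded size. We call $C$ \emph{linear} if $C_0$ is a line, \emph{ascending} if $C_0$ is not a line and $H$ fixes an end, and \emph{bushy} otherwise. Linear and ascending cylinders are locally finite. A linear cylinder is unimodular, since the stabilizer of an edge of $C_0$ is normal in $H$.

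Suppose $C$ is ascending, with fixed end $\omega$. Direct $C_0$ towards $\omega$. In the finite graph $H\backslash C_0$ each vertex has one outgoing edge and at least one incoming edge, so this graph is a circle. An orbit of vertices of $C_0$ therefore forms a tree $T_n$ in which each vertex $y$ has one parent and $n\ge2$ children, and $H_y$ is transitive on the children. The group $H$ is an ascending HNN extension of the finite-by-$\Z$ group $H_y$. It is thus finite-by-$BS(1,n)$, and $s$ is divided by $n$ on passing to a child.

Identify the vertices $y$ of $T_n$ with the balls $B_y=\xi+n^j\Z_n$ of the ring $\Q_n$ of $n$--adic numbers, and call $j$ the \emph{depth} of $y$. Let $\mu$ be Haar measure, with $\mu(B_y)=n^{-j}$. A vertex $w$ of $C$ is \emph{below} $y$ if the ray from $w$ to $\omega$ contains $y$. Its depth is that of the first such $y$, and equals $-\log_n s(w)+O(1)$.

\subsection{Labels and multiplicities}

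A \emph{decoration} is a function $\delta$ on the flags of $G$ and $G'$ together that is constant on orbits. Its values are \emph{ornaments}. Given a scale on $C$, the \emph{label} of a port $v\in C$ is the pair $(\delta(v,C),s(v))$ if $v$ is rigid, and is $\delta(v,C)$ if $v$ is hanging. The labels occurring in $C$ form finitely many $M$--orbits. For three of the shapes we define a multiplicity $m(a)$ of a label $a$.
\begin{itemize}
\item If $C$ is finite, $m(a)$ is the number of ports with label $a$.
\item If $C$ is linear, fix a hyperbolic $g\in H$. Then $m(a)$ is the number of $\langle g\rangle$--orbits of ports with label $a$. Changing $g$ rescales $m$.
\item If $C$ is ascending, let $a$ be a rigid label. The ports with label $a$ occur at finitely many depths. The group $\ker\Delta$ preserves labels and is transitive on each level of $T_n$. So there is a number $m(a)$ such that every $y$ of depth smaller than theirs has exactly $m(a)\mu(B_y)$ of these ports below it.
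\end{itemize}
In the ascending case the action of $H$ gives
\begin{equation}\label{eq:period}
m(o,\sigma/n)=n\,m(o,\sigma).
\end{equation}
Changing the orbit of vertices or the zero level multiplies $m$ by a unit of $\Z[1/n]$. Keeping only every $k$--th level replaces $n$ by $n^k$ and leaves $m$ unchanged.

\begin{definition}\label{def:cyl}
Flags $(v,C)$ and $(v',C')$ are \emph{cylinder equivalent} for $\delta$ if $C$ and $C'$ have the same shape and admit scales such that $v$ and $v'$ have the same label, the same labels occur in $C$ and $C'$, and the following holds.
\begin{description}
\item[Finite:] $m=m'$.
\item[Star:] The centers have the same label.
\item[Linear:] $m=cm'$ for some $c>0$.
\item[Ascending:] The integers $n$ and $n'$ have a common power, and $m=cm'$ on rigid labels for some positive unit $c$ of $\Z[1/n]$.
\item[Bushy:] Both cylinders are unimodular, or neither is.
\end{description}
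\end{definition}

\subsection{Quasi-isometry invariance}

\begin{proposition}\label{prop:cylinv}
Suppose a quasi-isometry $f\colon G\to G'$ preserves $\delta$ and takes $C$ to $C'$. There are scales for which $f_*$ preserves labels, and every flag $(v,C)$ is cylinder equivalent to its image.
\end{proposition}
\begin{proof}
\emph{Shapes.} Theorem~\ref{thm:pap} gives a map $\psi$ from the edges of $C$ to those of $C'$ that is a coarse equivalence for $d$. It takes the edges at a port $v$ uniformly close to those at $f_*v$. The edges at a two-ended vertex have bounded $d$--diameter. Hence $\psi$ and its coarse inverse are coarsely Lipschitz for the tree metrics, and $\psi$ is a quasi-isometry $C\to C'$. So finiteness, local finiteness, boundedness and linearity are preserved.

If $C$ is locally finite, then $H$ is finitely generated and at finite Hausdorff distance from $\bigcup_{e\in C}X_e$. Thus $H$ and $H'$ are quasi-isometric. Amenability now distinguishes ascending from bushy cylinders. In the ascending case $BS(1,n)$ and $BS(1,n')$ are quasi-isometric, so $n$ and $n'$ have a common power by \cite{FM}.

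\emph{Scales.} Fix infinite order elements $z$ and $z'$ of edge groups of $C$ and $C'$. Let $e$ at $w$ and $e'$ at $w'$ be edges with $f(X_e)$ uniformly close to $X_{e'}$. In a chart at $w$, the projections of $1$ and $z^N$ to $X_e$ are at distance $N|z|_w+O(1)$. Let $\ell(N)$ be the distance, in a chart at $w'$, between the projections of $f(1)$ and $f(z^N)$ to $X_{e'}$.

By Lemma~\ref{lem:transport}, changing $(w',e')$ changes $\ell(N)/|z'|_{w'}$ by an amount bounded independently of $N$. So along a subsequence $\ell(N)/(N|z'|_{w'})$ has a limit $\theta>0$ that does not depend on $(w',e')$. Put $s(w)=|z|_w$ and $s'(w')=\theta|z'|_{w'}$. Then
\[s'(w')/s(w)=\lim \ell(N)/(N|z|_w).\]
This is uniformly bounded above and below, since $f$ restricts to uniform quasi-isometries of edge spaces. In particular unimodularity is preserved. By Definition~\ref{def:rigid} the limit is $1$ when $w$ is rigid and $w'=f_*w$. So $f_*$ preserves labels. This settles finite cylinders, stars and bushy cylinders.

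\emph{Linear cylinders.} Parametrize $C_0$ and $C'_0$ so that the chosen hyperbolic elements translate by $1$. The map $\psi$ is coarsely monotone, and $f_*$ is close to it. If $I$ is an interval and $I'$ is the interval between the images of its endpoints, counting ports gives $m(a)|I|=m'(a)|I'|+O(1)$. Hence $m(a)/m'(a)$ is independent of $a$.

\emph{Ascending cylinders.} Pass to powers so that $n=n'$, and suppose there is a rigid label. The map $\psi$ changes depth by a bounded amount, so it takes $\omega$ to $\omega'$ and induces a homeomorphism $\phi$ of $\Q_n$. Fix a ball $B_y$. Its image is compact and open, hence a finite disjoint union of balls $B_{y_i}$.

A sufficiently deep port is below $y$ if and only if its image is below some $y_i$. Indeed, a sequence of ports below $y$ with depths tending to infinity subconverges to a point of $B_y$, and the images then converge to a point of $\phi(B_y)$. The converse is symmetric. Therefore
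\[m(a)\mu(B_y)=m'(a)\mu(\phi(B_y))\]
for all rigid labels of sufficiently small scale, and by \eqref{eq:period} for all rigid labels. So $m=cm'$ with $c\in\Z[1/n]$. The same argument for $\phi^{-1}$ gives $c^{-1}\in\Z[1/n]$.
\end{proof}

\section{Vertex constraints and refinement}\label{sec:refine}

If $w$ is a port of a star other than its center, let $e(w)$ be the edge at the center that points towards $w$. All edges of the star at $w$ are at uniformly bounded $d$--distance from $e(w)$.

\begin{definition}\label{def:admissible}
A relative quasi-isometry $f\colon X_v\to X_{v'}$ is \emph{admissible} for $\delta$ if the following hold.
\begin{enumerate}
\item It preserves the ornaments of all flags at $v$.
\item It bijects the stars centered at $v$ with those centered at $v'$. Moreover, there is a $D$ with the following property. Let $C$ be such a star, oriented, and let $C'$ be its image, with scales satisfying $s(v)=s'(v')$. Then there is a label-preserving bijection $w\mapsto w'$ between their non-central ports such that $f(X_{e(w)})$ is within Hausdorff distance $D$ of $X_{e(w')}$.
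\end{enumerate}
Two flags are \emph{vertex equivalent} for $\delta$ if an admissible map takes one to the other.
\end{definition}

The second condition is vacuous when edge groups have two-ended commensurators in the vertex groups, for instance when the vertex groups are hyperbolic. In general it concerns only the two vertex groups and finitely many orbits of labelled cosets in them.

A decoration is \emph{stable} if any two flags with the same ornament are both vertex equivalent and cylinder equivalent. Let $\delta_0$ be constant. Given $\delta_i$, let $\delta_{i+1}(x)$ be the class of flags that are both vertex equivalent and cylinder equivalent to $x$ for $\delta_i$. This is a decoration, and it refines $\delta_i$. If $N$ is the total number of orbits of flags of $G$ and $G'$, then $\delta_N$ is stable. We denote it by $\delta_\infty$.

\begin{proposition}\label{prop:inv}
Every quasi-isometry $f\colon G\to G'$ preserves $\delta_\infty$.
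\end{proposition}
\begin{proof}
Suppose $f$ preserves $\delta_i$. By Proposition~\ref{prop:cylinv} each flag is cylinder equivalent to its image. The restrictions of $f$ to ports are admissible, with the bijections given by $f_*$. These preserve labels by Proposition~\ref{prop:cylinv}, and satisfy the distance bound by Corollary~\ref{cor:pap} applied at the ports $w$. So $f$ preserves $\delta_{i+1}$.
\end{proof}

\section{Flexibility of hanging spaces and marked trees}

\subsection{Hanging spaces}

Orient the boundary lines of $S$ as the boundary of an oriented surface. Identifying the two ends of each boundary line turns the Gromov boundary of $S$ into a circle. A quasi-isometry of $S$ that permutes the boundary lines induces a homeomorphism of this circle. It therefore preserves the orientations of all boundary lines or reverses all of them.

The next lemma is a variant of \cite[Theorems~1.2 and~1.3]{BN} and \cite[Proposition~8.1]{CM}. We need the map on a line to depend on its target as well as its source, so we include a proof.

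\begin{lemma}\label{lem:hanging}
For each $\lambda\geq1$ there is a $Q$ with the following property. Take two copies of $S$, with boundary lines colored by the same set of colors, so that every point is within $\lambda$ of a line of each color. For each equally colored pair $L,L'$, let $\F(L,L')$ be a set of orientation preserving $(\lambda,\lambda)$--quasi-isometries $L\to L'$. Suppose any point of $L$ can be sent within $\lambda$ of any point of $L'$ by one of them. Let $\phi\colon L_0\to L'_0$ be an orientation preserving $(\lambda,\lambda)$--quasi-isometry between equally colored lines.

Then there is a $(Q,Q)$--quasi-isometry between the two copies that induces a color-preserving bijection $L\mapsto L'$. It is $Q$--close to $\phi$ on $L_0$, and $Q$--close to a member of $\F(L,L')$ on every other line $L$.
\end{lemma}
\begin{proof}
The common perpendicular of two boundary lines is a \emph{chord}. It cuts $S$ into two \emph{wedges}, and the two lines are the \emph{sides} of each wedge. Distinct chords are disjoint if their pairs of lines are unlinked. The lifts of the three seams of the pair of pants are chords that cut $S$ into hexagons. A wedge is \emph{tight} if its chord is such a seam.

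There is an $r=r(\lambda)$ such that every tight wedge contains an entire line of each color passing within $r$ of its seam. Choose $D_0$ so that, if two lines pass within $r$ of a seam, their chord has length at most $D_0$ and lies in the $D_0$--neighborhood of that seam.

We match lines inductively, choosing a map for each matched pair. A \emph{state} is a pair of wedges $W,W'$ such that:
\begin{itemize}
\item their left sides are matched, their right sides are matched, and no other line in them is yet matched;
\item their chords have length at most $D_0$;
\item the chosen maps send each foot of the chord of $W$ within $D_1$ of the corresponding foot for $W'$.
\end{itemize}
The constant $D_1$ will depend only on $\lambda$ and $D_0$. To start, take seams at $L_0$ and $L'_0$ whose feet nearly correspond under $\phi$. Match two further equally colored lines passing within $r$ of these seams, by a member of $\F$ that nearly matches the feet of the resulting chords. This gives two states.

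Given a state, let $P$ be the union of the hexagons meeting the chord of $W$, together with two more layers of hexagons. Then $W\setminus P$ is a row of at least four tight wedges, separated by boundary lines that we call \emph{dividing lines}. Adding a hexagon to $P$ splits one tight wedge into two. Define $P'$ in the same way.

Add hexagons along the left sides of $W$ and $W'$ until the feet of the two leftmost seams correspond, up to the size of a hexagon. This is possible because the map between the sides preserves orientation. Do the same on the right. If one row now has fewer tight wedges, add a chain of hexagons in one of its middle wedges, turning alternately left and right, until both rows have the same number $k$.

The total number of hexagons is bounded in terms of $\lambda$, $D_0$ and $D_1$. However, a dividing line meets at most two of the hexagons added along each side and at most three of the alternating chain. So its intersection with $P$ or $P'$ has length bounded in terms of $D_0$ alone.

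Write $F_0,\dots,F_k$ for the left side, the dividing lines and the right side of $W$, in order. Let $W_j$ be the tight wedge between $F_{j-1}$ and $F_j$. Use primes for $W'$. For $1\le j<k$, choose a line $E_j$ in $W_{j+1}$ with the color of $F'_j$, and a line $E'_j$ in $W'_j$ with the color of $F_j$, each within $r$ of the seam of its wedge. Match the two ordered lists
\[F_0,\,F_1,\,E_1,\,\dots,\,F_{k-1},\,E_{k-1},\,F_k\qquad\text{and}\qquad F'_0,\,E'_1,\,F'_1,\,\dots,\,E'_{k-1},\,F'_{k-1},\,F'_k.\]

Consecutive lines in either list bound a wedge inside one of the tight wedges, with chord of length at most $D_0$. On each newly matched line the feet of the two new chords are at a distance bounded in terms of $D_0$. Choose a member of $\F$ that matches one of these feet up to $\lambda$. The discrepancies at all new feet, including those on $F_0$ and $F_k$, are now bounded in terms of $\lambda$ and $D_0$. Let $D_1$ exceed this bound and the initial discrepancies. Then the new pairs of wedges are states.

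The part of $W$ outside the new wedges is a polygon of bounded diameter. Each step passes at least one layer of hexagons, so these polygons tile $S$ and every line is eventually matched. The two tilings have the same dual tree. A unit ball meets boundedly many chords of length at most $D_0$, so the dual tree is uniformly quasi-isometric to each copy of $S$.

The resulting quasi-isometry takes each chord close to its partner. On each line it is therefore close to the chosen map at the feet of the chords, and these feet are uniformly dense in the line.
\end{proof}

\subsection{Marked trees}

Let $\B$ be a connected graph. A \emph{marked tree} over $\B$ is an infinite rooted tree $K$ with a \emph{height} function $h$ from its vertices to those of $\B$. Some of its non-root vertices carry \emph{marks} from a fixed set. Let $K_x$ consist of $x$ and its descendants, and call $x$ \emph{live} if $K_x$ is infinite.

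The tree is \emph{$R$--ample} if valences are at most $R$, the function $h$ is $R$--Lipschitz, $|K_x|\le R$ when $x$ is not live, and every live non-root vertex $x$ satisfies the following.
\begin{itemize}
\item[(A1)] For each $b\in\B$ equal or adjacent to $h(x)$, there is a live $y\in K_x$ within $R$ of $x$ such that $h(y)=b$ and $K_x\setminus K_y$ is infinite.
\item[(A2)] Each mark occurs at a vertex of $K_x$ that is within $R$ of $x$ and has height $h(x)$.
\end{itemize}

\begin{lemma}\label{lem:tree}
For each $R$ there is a $Q$ with the following property. Let $K$ and $K'$ be $R$--ample trees over $\B$ with the same set of marks, and with root heights at distance at most $R$. There is a $(Q,Q)$--quasi-isometry $\psi\colon K\to K'$ that takes root to root and changes heights by at most $Q$. There is also a bijection between the marked vertices that is $Q$--close to $\psi$ and preserves marks and heights exactly.
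\end{lemma}
\begin{proof}
We may take $R$ to be an integer. All bounds below depend only on $R$.

A \emph{region with top $x$} is a set $K_x$ with $x$ live, or a set $K_x\setminus K_y$ as in (A1). A region with non-root top $x$ contains a whole subtree $K_{x_1}$, with $x_1$ live and within $R$ of $x$. Applying (A1) at most $R^2$ times from $x_1$, we return to height $h(x)$. By (A2), the region therefore contains every mark at height $h(x)$ within distance $N=R^3+2R$ of $x$.

The \emph{branches} of a region $U$ are the subtrees $K_u$, where $u\in U$ is live and at distance $N+1$ from the top. There is at least one, and all lie in $U$. The rest of $U$ is its \emph{head}. The size of the head and the number of branches are bounded.

We construct a rooted tree of \emph{states}. A state is a pair of regions $U\subset K$ and $U'\subset K'$, where some marked vertices in the heads may already be matched. The first state is $(K,K')$. In every other state the two tops will have the same height.

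Given a state, list the roots of all its branches and all unmatched marked vertices in its two heads. The list has bounded length, and its heights are at bounded distance from each other. Choose a closed walk $(b_j)_{j\in\Z/k}$ in $\B$ of bounded length, with pauses allowed, that visits all these heights. Do this so that the listed vertices can be assigned distinct times, each vertex getting a time $j$ at which $b_j$ is its height.

Cut the cycle $\Z/k$ into arcs, starting a new arc at the time of each branch root of $U$. At such a time $j$ let $x_j$ be that root. Along the rest of its arc, use (A1) to obtain $x_{j+1}$ from $x_j$, with $h(x_{j+1})=b_{j+1}$. Put
\[U_j=\begin{cases}K_{x_j}&\text{if $j$ is the last time of its arc},\\ K_{x_j}\setminus K_{x_{j+1}}&\text{otherwise.}\end{cases}\]
The regions $U_j$ partition the union of the branches of $U$. Cutting the same cycle at the times of the branch roots of $U'$ gives regions $U'_j$ in the same way. The tops of $U_j$ and $U'_j$ both have height $b_j$. The pairs $(U_j,U'_j)$ are the children of the state.

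If an unmatched marked vertex in the head of $U$ has time $j$, match it with a vertex in the head of $U'_j$ that has the same mark and height $b_j$. Treat the head of $U'$ symmetrically. The times are distinct, so no vertex is used twice.

The tops get strictly deeper in each generation, so every vertex lies in exactly one head. Hence all marked vertices are matched. Adjacent vertices lie in the heads of states that are equal, are siblings, or are parent and child. Conversely, the top of a child state is at bounded distance from the top of its parent. So both $K$ and $K'$ are uniformly quasi-isometric to the tree of states.

Let $\psi$ send the head of $U$ to the top of $U'$, for each state $(U,U')$. It changes heights by a bounded amount. Matched vertices belong to adjacent states, so the matching is close to $\psi$.
\end{proof}

\section{Quasi-isometry classification with arbitrary cylinders}

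\subsection{Maps between cylinders}

In this subsection $(v,C)$ and $(v',C')$ are cylinder equivalent flags, with scales $s$ and $s'$ as in Definition~\ref{def:cyl}. Root the cylinders at $v$ and $v'$. For a non-root vertex $w$, let $e_w$ be the edge at $w$ that points to the root.

\begin{definition}
An \emph{$R$--patch} based at ports $u\in C$ and $u'\in C'$ consists of:
\begin{itemize}
\item subtrees $K$ and $K'$, formed by $u$ and $u'$ and some of their descendants, in which adjacent edges have $d$--distance at most $R$;
\item an $(R,R)$--quasi-isometry $\psi\colon K\to K'$ taking $u$ within $R$ of $u'$, with $R^{-1}\le s'(\psi(w))/s(w)\le R$ for all $w$;
\item a label-preserving bijection $\chi$ from the ports of $K\setminus\{u\}$ to those of $K'\setminus\{u'\}$ that is $R$--close to $\psi$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:small}
If $C$ is finite, linear or ascending, there is a patch based at $v$ and $v'$ with $K=C$ and $K'=C'$.
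\end{proposition}
\begin{proof}
The finite case is immediate. In the linear case, list the ports with label $a$ in order along $C_0$. The $i$--th is at position $i/m(a)+O(1)$. Let $\psi$ be multiplication by $c$, and match the $i$--th ports on the two sides.

In the ascending case pass to powers so that $n=n'$. Let $\phi\colon\Q_n\to\Q_n$ be multiplication by $c^{-1}$. It multiplies Haar measure by $c$. Since $c$ is a unit, there is a $k$ such that $\phi$ takes each ball of depth $j$ to a union of balls of depth $j+k$ contained in a ball of depth $j-k$, and likewise for $\phi^{-1}$. So $\phi$ induces a quasi-isometry $\psi\colon C\to C'$ that changes depth by a bounded amount, and hence changes scale by a bounded factor.

Let $a$ be a rigid label. The depths of the ports with label $a$ in both cylinders lie in an interval whose length is bounded independently of $a$. Choose $j$ so that $j+k$ is just smaller than all these depths. A ball $B$ of depth $j$ has $m(a)\mu(B)$ such ports below it. The balls of depth $j+k$ in $\phi(B)$ have
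\[m'(a)\mu(\phi(B))=c\,m'(a)\mu(B)=m(a)\mu(B)\]
such ports below them. Match these two sets arbitrarily, for each $B$. The result is close to $\psi$, uniformly in $a$.

There are finitely many hanging labels, and the ports with any one of them are coarsely dense in the non-amenable trees $C$ and $C'$. A quasi-isometry between non-amenable, uniformly discrete spaces of bounded geometry is close to a bijection \cite{Why99}. This matches the hanging ports.
\end{proof}

A bushy cylinder need not be locally finite, so we will cover it by many patches. A \emph{cluster} at a port $u$ is a finite set $E$ of edges of $C$ leading from $u$ away from the root, at least one of which has an infinite half-tree beyond it. Given $R_0$, let $K(E)$ be the union of the geodesics that start at $u$ with an edge of $E$ and whose consecutive edges have $d$--distance at most $R_0$.

\begin{proposition}\label{prop:bushy}
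Suppose $C$ is bushy. For every sufficiently large $R_0$ and every $D$ there is an $R$ with the following property. Let $(u,u')$ be either $(v,v')$ or a pair of rigid ports with the same label. Let $E$ and $E'$ be clusters at $u$ and $u'$ of $d$--diameter at most $D$. Then there is an $R$--patch with trees $K(E)$ and $K(E')$.
\end{proposition}
\begin{proof}
\emph{Heights and marks.} Suppose first that there are rigid ports. The set of their scales is the same in $C$ and $C'$. It is a finite union of cosets of $M$ and also of $M'$, so $M_0=M\cap M'$ has finite index in both. If there are no rigid ports and the cylinders are unimodular, put $M_0=1$.

In these two cases let $\B$ be a Cayley graph of $M_0$. The values of $s$ and $s'$ lie in finitely many cosets $\sigma_iM_0$. Define $h(w)\in M_0$ by $s(w)=\sigma_ih(w)$. Mark a rigid port by its ornament together with $\sigma_i$, and a hanging port by its ornament. Do the same in $C'$.

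In the remaining case there are no rigid ports and both $M$ and $M'$ are non-trivial. Choose $\beta$ so that each has an element in $(1,\beta]$. Let $\B=\Z$ and $h=\lfloor\log_\beta s\rfloor$, and mark ports by their ornaments.

In every case $h$ is Lipschitz, bounded height differences give bounded scale ratios, and mark and height determine the label. The two cylinders have the same marks. Every mark occurs at every height, and $C_0$ has vertices of every height.

\emph{Ampleness.} Call a vertex $w$ a \emph{target} for $x$ if it is a vertex of $C_0$ with height equal or adjacent to $h(x)$, or a port of height $h(x)$. There is a finite set $\Lambda$ such that, for every $x$, targets of each of these heights and marks can be found with $s(w)/s(x)\in\Lambda$. When $\B$ is a Cayley graph of $M_0$ this is automatic. When $\B=\Z$, fix $x$ and an $H$--orbit of vertices $w$. The ratios $s(w)/s(x)$ form one of finitely many cosets of $M$. Put into $\Lambda$, from each such coset, a finite geometric progression of ratio at most $\beta$ that spans $[\beta^{-2},\beta^2]$.

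The group $\ker\Delta$ preserves heights and marks. It contains the commutator subgroup of $H$, and so contains a hyperbolic element. Being normal, it has minimal subtree $C_0$, which is therefore the union of its axes. Consequently every $\ker\Delta$--orbit of vertices enters every half-tree cut off by an edge of $C_0$. Also, every infinite half-tree of $C$ contains two disjoint half-trees of this kind.

Suppose the half-tree beyond $e_x$ is infinite. By the previous paragraph it contains a $\ker\Delta$--translate of any given target, together with a vertex of $C_0$ incomparable to that translate. Consider the pairs formed by such a directed edge $e_x$ and the $\ker\Delta$--orbit of a vertex $w$ with $s(w)/s(x)\in\Lambda$. They fall into finitely many $H$--orbits. So the paths from $e_x$ to the two vertices can be chosen to have bounded length and bounded $d$--distance between consecutive edges.

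Let $R_0$ exceed the latter bound, and also the $d$--diameter of the set of edges at any vertex of finite valence, for both cylinders. Then these paths lie in $K(E)$ whenever $x$ is a non-root vertex of $K(E)$. Since $C_0$ has no leaves, the construction can be repeated from any vertex of $C_0$ that it reaches. So a non-root vertex of $K(E)$ is live exactly when its half-tree in $C$ is infinite, and (A1) and (A2) hold. Finite half-trees have bounded size, and valences in $K(E)$ are bounded in terms of $R_0$ and $D$.

Thus $K(E)$ and $K(E')$, with their roots unmarked, are uniformly ample. The heights of $u$ and $u'$ are equal, unless $(u,u')$ is the single pair $(v,v')$. Lemma~\ref{lem:tree} gives the patch.
\end{proof}

Patches lift to edge spaces.

\begin{lemma}\label{lem:lift}
Take an $R$--patch, edges $e\in K$ at $u$ and $e'\in K'$ at $u'$, and an orientation preserving map $\phi\colon X_e\to X_{e'}$ with ratio $s'(u')/s(u)$ and error $R$. There are coarsely inverse maps $F$ and $\bar F$ between $\bigsqcup_{a\in K}X_a$ and $\bigsqcup_{a'\in K'}X_{a'}$, the unions being over edges, with the following properties. All bounds depend only on $R$ and the groups.
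\begin{enumerate}
\item $F$ is close to $\phi$ on $X_e$.
\item Points at bounded distance in equal or adjacent edge spaces have $F$--images at bounded distance. The same holds for $\bar F$.
\item For each port $w\neq u$ of $K$, the restriction $F|_{X_{e_w}}$ is close to an orientation preserving map to $X_{e_{\chi(w)}}$ with ratio $s'(\chi(w))/s(w)$ and bounded error.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge $a=e_w$ of $K$ put $\tau_a=p/s(w)$, where $p$ is a positively oriented chart at $w$. Two points of $X_a$ are at bounded distance exactly when their $\tau_a$--coordinates differ by $O(1/s(w))$. The scale changes by a bounded factor across an edge.

Choose the additive constants in the $\tau_a$ one at a time, starting from $e$ and moving outwards. By Lemma~\ref{lem:transport} we can arrange that projection between adjacent edge spaces changes $\tau$ by $O(1/s(w))$. The same estimate then holds for edges at bounded distance in $K$. For such edges, two points are at bounded distance in $G$ exactly when their coordinates differ by $O(1/s(w))$.

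Choose coordinates $\tau'$ on $K'$ in the same way, normalized so that $\tau'_{e'}\circ\phi=\tau_e+O(1/s(u))$. Regard $\psi$ as a map on edges. Let $F$ send a point of $X_a$ to a point of $X_{\psi(a)}$ with nearest coordinate. Define $\bar F$ using a coarse inverse of $\psi$. Since $s'\circ\psi$ and $s$ have bounded ratio, the error terms on the two sides are comparable. The three assertions follow from the description of bounded distance above.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $G$ and $G'$ be finitely presented, one-ended groups, not commensurable to surface groups, whose JSJ decompositions over two-ended subgroups are non-trivial and have non-elementary vertices. Suppose that $G$ and $G'$ are rigid along edges. Let $\delta_\infty$ be the result of the finite refinement process of Section~\ref{sec:refine}. For flags $x$ of $G$ and $x'$ of $G'$, the following are equivalent:
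\begin{enumerate}
\item Some quasi-isometry $G\to G'$ takes $x$ to $x'$.
\item $\delta_\infty(x)=\delta_\infty(x')$.
\item $\delta(x)=\delta(x')$ for some stable decoration $\delta$.
\end{enumerate}
In particular, $G$ and $G'$ are quasi-isometric if and only if some $\delta_\infty$--ornament occurs in both.
\end{theorem}

We build the quasi-isometry outwards from the given flag, alternating between ports and cylinders. The danger is that constants accumulate. We avoid this by making each port pass on edge maps whose constants were fixed in advance, whatever edge map it received. At a rigid port we use translates of finitely many maps, and at a hanging port we use Lemma~\ref{lem:hanging}.

\begin{proof}
Proposition~\ref{prop:inv} shows that (1) implies (2), and (2) implies (3) because $\delta_\infty$ is stable. Assume (3). Root $T$ and $T'$ at the ports $v_0$ and $v'_0$ of $x$ and $x'$. Each cylinder is then rooted at its vertex nearest to $v_0$ or $v'_0$, which is a port. Call a flag of $G$ and a flag of $G'$ a \emph{matched pair} if they have the same ornament. By vertex equivalence, the two ports of a matched pair are both rigid or both hanging, and have both finite or both infinite valence.

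\paragraph{Choices made in advance}
Make the following choices for one representative of each $G\times G'$--orbit, and translate them to the other members of the orbit.
\begin{itemize}
\item[(i)] For a matched pair $y=(v,C)$, $y'=(v',C')$, choose scales as in Definition~\ref{def:cyl}, and put $\rho(y,y')=s'(v')/s(v)$. This is $1$ if $v$ is rigid. Fix the patch of Proposition~\ref{prop:small} or the constant $R_0$ of Proposition~\ref{prop:bushy}, if one of these applies.
\item[(ii)] For a matched pair of rigid flags, together with an edge of each cylinder at its port, choose an admissible map taking one flag to the other.
\item[(iii)] For a matched pair $(v,C)$, $(v',C')$ of non-central flags in stars, choose an admissible map between the centers that takes $C$ to $C'$ and whose bijection takes $v$ to $v'$.
\end{itemize}
For (iii), the centers have the same label, so stability provides an admissible map taking $C$ to $C'$. Since $v$ and $v'$ have the same label, we can correct its bijection by a transposition.

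These are finitely many choices. Fix $A_0$ large enough to bound the errors of the listed maps on edge spaces, using Definition~\ref{def:rigid}. Take it also large enough that maps between edge spaces with error $A_0$ exist for each ratio $\rho(y,y')$ and each translation part.

We construct a bijection $\chi$ on ports and relative quasi-isometries $f_w\colon X_w\to X_{\chi(w)}$ that preserve $\delta$. For rigid $w$, the map $f_w$ will be a translate of a map listed in (ii) or (iii). For every $w$ we will have:
\begin{itemize}
\item[$(*)$] Each cylinder rooted at $w$ has an orientation, defining a flag $y$, and an edge $e$ at $w$ such that $f_w|_{X_e}$ is uniformly close to a map with ratio $\rho(y,f_w(y))$ and error $A_0$.
\end{itemize}
For rigid $w$ this holds automatically. We also construct a map $F$ on edge spaces.

\paragraph{Inductive step for ports}
Suppose we are given a matched pair $(w,C)$, $(w',C')$, edges $e\in C$ at $w$ and $e'\in C'$ at $w'$, and an orientation preserving map $\phi\colon X_e\to X_{e'}$. Suppose the error of $\phi$ is bounded, and its ratio is bounded above and below, and equal to $1$ if $w$ is rigid. We define $f_w$ so that it is close to $\phi$ on $X_e$.

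If $w$ is rigid, take the map from (ii). On $X_e$ both it and $\phi$ preserve orientation and have ratio $1$, so they differ coarsely by a translation. Correct this by composing with an orientation preserving element of $G'_{e'}$.

If $w$ is hanging, identify $X_w$ and $X_{w'}$ with $S$ by uniform quasi-isometries, so that the given flags are positively oriented. Color each boundary line by the ornament of its positive flag. By vertex equivalence the same colors occur on both sides. Each color is uniformly coarsely dense, because the orientation preserving subgroup of the vertex group acts coboundedly. Apply Lemma~\ref{lem:hanging} to $\phi$, letting $\F$ consist of the orientation preserving maps with ratio $\rho(y,y')$ and error $A_0$. The result satisfies $(*)$.

The induction starts by applying this step to $x$ and $x'$, with any orientation preserving $\phi$ of ratio $\rho(x,x')$ and error $A_0$.

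\paragraph{Inductive step for cylinders}
Suppose $f_v$ is defined, $C$ is rooted at $v$ and oriented as in $(*)$, and $f_v$ takes $(v,C)$ to $(v',C')$. Use the scales from (i). Let $\phi$ be the map with error $A_0$ given by $(*)$.

\subparagraph{Suppose $C$ is finite, linear or ascending.}
Apply Lemma~\ref{lem:lift} to $\phi$ and the patch from (i). This defines $F$ on the edge spaces of $C$ and $\chi$ on its ports. Part (3) of the lemma supplies the input for the port step at every non-root port.

\subparagraph{Suppose $C$ is bushy.}
Call an edge of $C$ at a vertex $u$ \emph{far} if $u=v$, or if its $d$--distance from $e_u$ exceeds $R_0$. Far edges occur only at the root and at ports of infinite valence. Once $f_u$ is defined at such a port, we partition the far edges at $u$ and at $\chi(u)$ into corresponding clusters. If $u=v$ has finite valence, take one cluster on each side.

Otherwise $u$ is rigid and lies in $C_0$. The group $H_u$ has finitely many orbits of edges at $u$, all infinite. So every edge of $C$ at $u$ is uniformly $d$--close to a far edge of $C_0$, and likewise at $\chi(u)$. Choose a maximal $r$--separated set $\{e_i\}$ of far edges of $C_0$ at $u$. Choose far edges $e'_i$ of $C'_0$ at $\chi(u)$ with $X_{e'_i}$ uniformly close to $f_u(X_{e_i})$. For a fixed large $r$ the $e'_i$ are distinct, and they are coarsely dense among the edges of $C'$ at $\chi(u)$. Assign each far edge to a nearest $e_i$, respectively $e'_i$, with each chosen edge assigned to itself. This gives clusters $E_i$ and $E'_i$ of uniformly bounded diameter.

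Apply Proposition~\ref{prop:bushy} to each pair of clusters. Lift the resulting patch by Lemma~\ref{lem:lift}, starting from $f_u|_{X_{e_i}}$, or from $\phi$ if $u=v$ has finite valence. Perform the port step at its non-root ports, and repeat at those of infinite valence. Cutting a geodesic from the root just before each far edge shows that the trees $K(E_i)$ partition the edges of $C$. The same holds in $C'$. So $\chi$ is a bijection between the ports of $C$ and $C'$.

\subparagraph{Suppose $C$ is a star with center $u$.}
If $u=v$, then $f_u$ is already defined and admissible. Otherwise take the map from (iii). By Lemma~\ref{lem:transport} it induces a map of ratio $s'(v')/s(v)$ between the edge spaces at $v$ and $v'$. Compose it with an orientation preserving element of the stabilizer of the target edge of $\phi$, so that it becomes close to $\phi$. This element fixes $v'$ and the center of $C'$. Call the result $f_u$.

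In both cases define $\chi$ by the bijection of Definition~\ref{def:admissible}. All edge spaces of $C$ lie in a uniform neighborhood of $X_u$. Define $F$ on them as projection to $X_u$ followed by $f_u$. For a remaining port $w$, Lemma~\ref{lem:transport} shows that $F$ induces a map $X_{e_w}\to X_{e_{\chi(w)}}$ with ratio $s'(\chi(w))/s(w)$ and bounded error. These ratios take finitely many values and equal $1$ at rigid ports. So the port step applies.

\paragraph{Assembling the maps}
The induction reaches every port and cylinder of both trees exactly once. The constants of the rigid maps, and the constant $A_0$, were fixed at the start. They bound the diameters of the clusters, hence the constants of all patches and their lifts. These in turn bound the constants of the hanging maps. The latter are not used in any later step, since the cylinder step uses the map with error $A_0$ from $(*)$. So all constants are uniform.

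Let $Y$ be the disjoint union of all edge spaces and all vertex spaces of ports. Make it a graph by joining two points at distance at most $r_0$ in $G$ in each of the following cases:
\begin{itemize}
\item they lie in the same space;
\item they lie in $X_e$ and $X_w$, where $e$ is an edge at the port $w$;
\item they lie in the spaces of two edges that share a two-ended vertex.
\end{itemize}
For large $r_0$ this graph is connected. It is locally finite and $G$ acts on it properly and cocompactly, so the natural map $Y\to G$ is a quasi-isometry. Extend $F$ to $Y$ by the maps $f_w$.

We check that $F$ takes joined points to points at bounded distance. The first case is clear. In the third case the two edges lie in one patch or one star, so Lemma~\ref{lem:lift}(2) or the definition of $F$ on stars applies.

In the second case, suppose $e$ lies in a patch. We made $f_w$ close to $F$ on one edge space of that patch at $w$. This is the starting edge if the patch is based at $w$, and is $e_w$ otherwise. That edge is equal or adjacent to $e$ and at bounded $d$--distance from it, so $f_w$ is close to $F$ on $X_e$ too. The same argument applies at the non-central ports of a star, and at the center $F$ is $f_w$ by definition.

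So $F$ is coarsely Lipschitz. The same argument applies to the map assembled from coarse inverses of the $f_w$ and the maps $\bar F$ of Lemma~\ref{lem:lift}. The two maps are coarsely inverse on the vertex spaces of ports, which are coarsely dense. Hence $F$ is a quasi-isometry, and it takes $x$ to $x'$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{corollary}\label{cor:free}
Let $G$ and $G'$ be one-ended fundamental groups of finite graphs of finitely generated free groups with cyclic edge groups. Suppose neither is commensurable to a surface group or is a graph of two-ended groups. Then Theorem~\ref{thm:main} applies, and no cylinder is a star.
\end{corollary}
\begin{proof}
A rigid vertex group of the JSJ decomposition is elliptic in the given splitting, so it is free. In particular the JSJ decomposition is non-trivial. A free JSJ vertex group that is non-elementary and not hanging is quasi-isometrically rigid relative to its edge groups \cite{CMac,Cas16}. Remark~\ref{rem:rigid}(1) gives rigidity along edges. All vertex groups are hyperbolic, so there are no stars.
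\end{proof}

The excluded groups are distinguished from the others by Theorem~\ref{thm:pap}. Their classification is classical for surface groups, and is given in \cite{FM,Why01} for graphs of two-ended groups.

\begin{proof}[Proof of Example~\ref{ex:main}]
The free group $\langle a,b\rangle$ is rigid relative to $a^2b^2a^{-1}b^{-1}$; see \cite[Section~3]{CM}. So the evident splitting, with a vertex $\langle z\rangle$ carrying a loop and $k$ free neighbors, is a JSJ decomposition. Each cylinder is the Bass-Serre tree of $BS(p,q)$ with $k$ rigid ports attached to every vertex. It is linear if $p=q=1$, ascending if $p=1<q$, and bushy if $p\ge2$. The scales of its ports form one coset of $\langle q/p\rangle$. In the ascending case $n=q$, and the multiplicities are the numbers $kq^j$.

Proposition~\ref{prop:cylinv}, for the constant decoration, now shows that the stated conditions are necessary.

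Conversely, suppose they hold. Decorate a flag by $+$ or $-$, according as its orientation agrees or disagrees with the corresponding conjugate of $z$. Flags with the same sign are vertex equivalent, using the identity map of $\langle a,b\rangle$. All flags of an oriented cylinder have the same sign, so the conditions say that flags with the same sign are cylinder equivalent. The decoration is therefore stable, and Theorem~\ref{thm:main} gives a quasi-isometry.
\end{proof}

\end{document}
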